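\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\operatorname{c}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the moments of a cotangent sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bettin evaluated the $k$-th moment of the cotangent sum $\cc_0(a/q)$ over the reduced residues $a$ modulo $q$. His formula has relative error $O(q^{-1+\eps})$ for fixed $k$, and is informative only for $k\ll\log q/\log\log q$. We replace $q^\eps$ by a quantity governed by the maximal order of the divisor function, and show that the new bound is attained, with both signs. We also evaluate the moments uniformly for all real $k\geq2$. In particular, the original asymptotic holds if and only if $(\log q-k)/\sqrt{\log q}\to+\infty$, and there is a Gaussian transition at $k=\log q$.
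\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the sum
\[
\cc_0(a/q):=-\sum_{m=1}^{q-1}\frac mq\cot\Big(\frac{\pi ma}q\Big),\qquad (a,q)=1,
\]
which occurs in the Nyman--Beurling approach to the Riemann hypothesis (see~\cite{BBLS,BC}). Put $B(x):=1-2\{x\}$ for $x\notin\Z$ and $B(x):=0$ for $x\in\Z$, and let
\[
g(x):=\sum_{n\geq1}\frac{B(nx)}n.
\]
This series converges at every rational, almost everywhere, and in $L^2[0,1]$. The Fourier series of $g$ is $\frac2\pi\sum_{n\ge1}d(n)\sin(2\pi nx)/n$, where $d$ is the divisor function (see~\cite{dBT}). The partial fraction expansion of the cotangent gives
\begin{equation}\label{cg}
\cc_0(a/q)=\frac q\pi\,g(\overline a/q),\qquad a\overline a\equiv1\pmod q.
\end{equation}
For real $k\geq2$ we write
\[
M_k(q):=\frac1{\varphi(q)}\sumstar_{a\leq q}|\cc_0(a/q)|^k,\qquad H_k:=\pi^{-k}\int_0^1|g(x)|^k\,dx,
\]
where the star restricts a sum to positive integers coprime to $q$. The signed moments of odd order vanish, so nothing is lost by taking absolute values.

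Maier and Rassias~\cite{MR1} found the moments and the limiting distribution of $\cc_0(a/q)/q$ when $a/q$ runs through a fixed subinterval of $(\frac12,1)$. Bettin~\cite{Bet} treated the full range and proved that, for even $k$,
\begin{equation}\label{bet}
M_k(q)=H_kq^k+O_\eps\big(q^{k-1+\eps}(Ak\log q)^{2k}\big).
\end{equation}
He also showed that $H_k\ll A^kk!$. Maier and Rassias~\cite{MR2} later obtained
\begin{equation}\label{mr}
\pi^kH_k=2\kappa\,\Gamma(k+1)\big(1+O(e^{-ck})\big),\qquad \kappa:=\frac{e^\gamma}{2\pi},
\end{equation}
for some $c>0$. Thus \eqref{bet} is an asymptotic formula only when $k\ll\log q/\log\log q$.

We know of further work on the error term in~\eqref{bet} only for $k=2$ and $q$ prime. In that case $M_2(q)$ is essentially the fourth moment of $L(1,\chi)$ over odd characters, for which Zhang~\cite{Zha} has an estimate with $q^\eps$ replaced by $\exp(C\log q/\log\log q)$. A lower bound of order $q\log^2q$ for the error is stated in~\cite{MR3}.

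Our first result sharpens~\eqref{bet} in both $q$ and $k$, and exhibits a second main term. Let $\omega(q)$ be the number of distinct prime factors of $q$, and put
\begin{gather*}
\Delta(x):=\max_{n\leq x}d(n),\qquad \Delta^*(q):=\sum_{r\mid q}\mu^2(r)\Delta(q/r),\\
Q:=\kappa q,\qquad S_k(q):=\sumstar_{a\leq Q}\Big(\log\frac Qa\Big)^k-\kappa\varphi(q)\Gamma(k+1).
\end{gather*}
By Wigert's theorem $\Delta(q)=2^{(1+o(1))\log q/\log\log q}$. Clearly $\Delta(q)\le\Delta^*(q)\leq2^{\omega(q)}\Delta(q)$, and we shall see that
\begin{equation}\label{three}
\Delta^*(q)\leq3^{(1+o(1))\log q/\log\log q}.
\end{equation}

\begin{theorem}\label{t1}
Let $\eps>0$ and $2\leq k\leq\log q$. Then
\[
M_k(q)=H_kq^k+\frac{(q/\pi)^k}{\varphi(q)}\big(2S_k(q)+\mathcal R_k(q)\big),
\]
where
\[
\mathcal R_k(q)\ll_\eps(1+\eps)^k\Big(\Gamma(k+1)\Delta^*(q)+2^{\omega(q)}\big(\tfrac12\log q\big)^k\Big).
\]
In particular, for fixed $k\geq2$ and all $q$,
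\begin{equation}\label{fixed}
M_k(q)=H_kq^k\Big(1+O_k\Big(\frac{\Delta^*(q)}{\varphi(q)}\Big)\Big).
\end{equation}
\end{theorem}

The error term in~\eqref{fixed} is attained for every $k$.

\begin{theorem}\label{t2}
For every $k\geq2$ there is $b_k>0$ with the following property. For each choice of sign there is a sequence of $q\to\infty$ along which $\Delta^*(q)\ll_k\Delta(q)$ and
\[
M_k(q)=H_kq^k\Big(1\pm(b_k+o(1))\frac{\Delta(q)}{\varphi(q)}\Big).
\]
One can take $b_2=\frac45$. For large $k$ one can take $b_k=1+O(2^{-k})$, and the constant in $\Delta^*(q)\ll\Delta(q)$ is then absolute.
\end{theorem}

Hence $O_k$ cannot be replaced by $o$ in~\eqref{fixed}, and $q^\eps$ cannot be replaced by a power of $\log q$ in~\eqref{bet}. Moreover, the coefficient of $\Delta^*(q)$ in the bound for $\mathcal R_k(q)$ is optimal apart from the factor $(1+\eps)^k$.

Next we remove the restriction on $k$. Let
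\[
W_k(q):=\frac1{\kappa\varphi(q)\Gamma(k+1)}\sumstar_{a\leq Q}\Big(\log\frac Qa\Big)^k.
\]

\begin{theorem}\label{t3}
Let $q$ be sufficiently large. Uniformly in $k$, we have
\[
M_k(q)=\begin{cases}H_kW_k(q)\,q^k\big(1+O_\eps(q^{-1/2+\eps})\big)&\text{if }2\leq k\leq(\log q)^2,\\[3pt]
2\varphi(q)^{-1}\cc_0(1/q)^k\big(1+O(q^{-1/2})\big)&\text{if }k\geq(\log q)^2.\end{cases}
\]
\end{theorem}

\begin{corol}\label{c1}
Let $\Phi$ be the standard normal distribution function. As $q\to\infty$ we have, uniformly for $k\geq2$,
\[
\frac{M_k(q)}{H_kq^k}=\Phi\Big(\frac{\log q-k}{\sqrt k}\Big)+o(1).
\]
In particular, $M_k(q)\sim H_kq^k$ if and only if $(\log q-k)/\sqrt{\log q}\to+\infty$.
\end{corol}

The method also gives a rate of convergence in the limit law of~\cite{MR1,Bet}. Let $F$ be the distribution function of $g/\pi$ on $[0,1]$.

\begin{corol}\label{c2}
If $f\in C^2(\R)$ has bounded first and second derivatives, then
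\[
\frac1{\varphi(q)}\sumstar_{a\leq q}f\big(\tfrac1q\cc_0(a/q)\big)=\int_\R f\,dF+O\Big(\big(\|f'\|_\infty+\|f''\|_\infty\big)\frac{\Delta^*(q)}{\varphi(q)}\Big).
\]
\end{corol}

As in~\cite{Bet}, we start from the Fourier series of $g$, M\"obius inversion and orthogonality. However, we never expand a $k$-th power. Instead we linearise $f\circ g$, in the spirit of Bony's paralinearisation~\cite{Bon}. Write
\[
\cD_q(f):=\sum_{a=1}^qf(g(a/q))-q\int_0^1f(g(x))\,dx,\qquad s_f(m):=\int_0^1f'(g(x))\sin(2\pi mx)\,dx.
\]

\begin{prop}\label{p1}
Let $q\geq2$ and let $f\in C^2(\R)$ be real, with $|f'|,|f''|\leq1$. Then, for an absolute constant $A$,
\[
\cD_q(f)=\frac2\pi\sum_{1\leq h,m<q}\frac{s_f(m)}h\big(d(hq+m)-d(hq-m)\big)+O\big((\log q)^A\big).
\]
\end{prop}

The second ingredient is that the pairs $(h,m)$ for which $d(hq+m)$ is nearly maximal lie on very few lines through the origin. This is why not even a logarithm is lost in~\eqref{fixed}.

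\begin{remark}
For fixed $k$, our results give
\[
\log2\leq\limsup_{q\to\infty}\frac{\log\log q}{\log q}\log\big|q^{1-k}M_k(q)-H_kq\big|\leq\log3,
\]
and the upper bound improves to $\log2$ along moduli with $\omega(q)=o(\log q/\log\log q)$. We have not been able to decide whether the value is $\log2$ without this restriction. We make no claim that the constants $\frac12$ in Theorems~\ref{t1} and~\ref{t3} are optimal.
\end{remark}

Throughout, $L:=\log q$, $\Lambda:=\log q/\log\log q$ and $\e(x):=e^{2\pi ix}$, and $p$ denotes a prime.

\section{Proof of Proposition~\ref{p1}}

For $H,M\geq1$ put $R:=\max(H,M)$. Let $\cP(H,M)$ be the set of integer pairs $(h,m)$ with $1\leq h\leq H$, $1\leq|m|\leq M$ and $hq+m\geq1$. If $H$ and $M$ are powers of $2$, the \emph{box} $\cB(H,M)$ consists of those pairs which also satisfy $h>H/2$ and $|m|>M/2$. For any sequence $s$, Cauchy's inequality gives
\begin{equation}\label{cs}
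\sum_{(h,m)\in\cB(H,M)}\frac{|s(m)|}hd(hq+m)\ll\Big(M\sum_{|m|>M/2}|s(m)|^2\Big)^{1/2}\cA(H,M),
\end{equation}
where
\[
\cA(H,M)^2:=\frac1{HM}\sum_{(h,m)\in\cP(H,M)}d(hq+m)^2.
\]
We estimate such averages by a device of Landreau~\cite{Lan}.

\begin{lemma}\label{lan}
Let $R\geq2$ and $J:=3+2\log(2q)/\log R$. For every integer $j\geq1$,
\[
\frac1{HM}\sum_{(h,m)\in\cP(H,M)}d(hq+m)^{j/J}\leq2^{j+2}(1+\log R)^{2^j}.
\]
\end{lemma}

\begin{proof}
Let $n=hq+m\leq2qR$. Take each prime factor of $n$ exceeding $\sqrt R$ by itself. Group the others successively, closing a group as soon as its product exceeds $\sqrt R$. This writes $n$ as a product of at most $J$ factors, each of which is prime or at most $R$. Since $d$ is submultiplicative, $d(n)\leq(2d(b))^J$ for some $b\mid n$ with $b\leq R$. Hence
\[
d(n)^{j/J}\leq2^j\sum_{b\mid n,\ b\leq R}d(b)^j.
\]
A given $b\leq R$ divides $hq+m$ for at most $4HM/b$ pairs. This is clear if $R=M$. If $R=H$, put $v=(b,q)$. Then $v\mid m$, which leaves at most $2M/v$ values of $m$, and for each of them there are at most $2Hv/b$ values of $h$. Finally, $d(b)^j$ is at most the $2^j$-fold divisor function of $b$, so $\sum_{b\leq R}d(b)^j/b\leq(1+\log R)^{2^j}$.
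\end{proof}

We turn to the proposition, and may assume that $q$ is large. Let $X=q^5$, let $d_X$ be $d$ on $[1,X]$ and $0$ elsewhere, and put
\[
G(x):=\frac2\pi\sum_{n\leq X}\frac{d(n)}n\sin(2\pi nx)=\sum_{n\neq0}\frac{d_X(|n|)}{\pi in}\e(nx).
\]
When $qx\in\Z$, the partial sums of $\sin(2\pi nx)$ and of $B(nx)$ are $O(q)$. Since $B(x)=\frac2\pi\sum_n\sin(2\pi nx)/n$, the hyperbola method and partial summation give
\[
G(a/q)=\sum_{m\leq\sqrt X}\frac{B(ma/q)}m+O\Big(\frac{q\log X}{\sqrt X}\Big)=g(a/q)+O(1/q).
\]
Also $\|g-G\|_2\ll q^{-2}$. With $\Psi:=f\circ G$, we therefore have
\begin{equation}\label{poi}
\cD_q(f)=2q\sum_{h\geq1}\Re\widehat\Psi(hq)+O(1).
\end{equation}
As $\|\Psi''\|_\infty\ll X^3$, the terms with $h>X^4$ contribute $O(1)$.

By Parseval's identity and $\sum_{n\leq x}d(n)^2\ll x\log^3(2x)$, for $0<\tau\leq1$ we have
\begin{equation}\label{mod}
\|G(\cdot+\tau)-G\|_2^2\leq\|g(\cdot+\tau)-g\|_2^2\ll\tau\log^3(2/\tau).
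\end{equation}
Since $|f''|\leq1$, the functions $f'\circ G$ and $f'\circ g$ satisfy the same bound. Let $b(m)$ be the Fourier coefficients of $f'\circ G$. Averaging over $0<\tau<1/M$ and using Parseval's identity again, we get
\begin{equation}\label{decay}
\sum_{|m|\geq M}\big(|b(m)|^2+s_f(m)^2\big)\ll\frac{\log^3(2M)}M\qquad(M\geq1).
\end{equation}

Now let $n\geq2$ and $\tau=1/(2n)$. Then $\widehat\Psi(n)=\frac12\int_0^1(\Psi(x)-\Psi(x+\tau))\e(-nx)\,dx$, and
\[
\Psi(x)-\Psi(x+\tau)=f'(G(x))\big(G(x)-G(x+\tau)\big)+O\big(|G(x)-G(x+\tau)|^2\big).
\]
Thus, by~\eqref{mod},
\[
\widehat\Psi(n)=\sum_{m\in\Z}b(m)\widehat G(n-m)\frac{1-\e((n-m)\tau)}2+O\Big(\frac{\log^3n}n\Big).
\]
By Cauchy's inequality, \eqref{mod} and~\eqref{decay}, the terms with $|m|>n/2$ can be absorbed in the error. For $|m|\leq n/2$ we have
\[
\frac{1-\e((n-m)\tau)}{2(n-m)}=\frac1n+O\Big(\frac{|m|}{n^2}\Big),
\]
and $\sum_{|m|\leq n/2}|m\,b(m)|\,d(n-m)\ll n\log^3n$ by Cauchy's inequality and~\eqref{decay}. Writing $s(m):=-\Im b(m)$, which is odd in $m$, we obtain
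\[
\Re\widehat\Psi(n)=\frac1{\pi n}\sum_{1\leq|m|\leq n/2}s(m)\,d_X(n+m)+O\Big(\frac{\log^3n}n\Big).
\]
Inserting this in~\eqref{poi} gives
\[
\cD_q(f)=\frac2\pi\sum_{h\leq2X/q}\ \sum_{1\leq|m|\leq hq/2}\frac{s(m)}hd_X(hq+m)+O(L^4).
\]

Both here and in the sum of the proposition, the pairs with $\max(h,|m|)>q/2$ lie in $O(L^2)$ boxes with $q/2<R\leq q^6$. For these $J\leq6$, so they contribute $L^{O(1)}$ by~\eqref{cs}, \eqref{decay} and Lemma~\ref{lan} with $j=12$. For the remaining pairs $d_X=d$. Since $s(m)-s_f(m)\ll q^{-2}$, we may replace $s$ by $s_f$ at a cost of $O(1)$. This proves Proposition~\ref{p1}.

\section{Proof of Theorem~\ref{t1} and Corollary~\ref{c2}}

The first two lemmas describe the large values of $g$. Formula~\eqref{rec} is a weak form of a known reciprocity law~\cite{BBLS,BC}. We include a proof to fix the normalisation.

\begin{lemma}\label{lrec}
For all rational $x\in(0,\frac12]$, and for almost all real $x\in(0,\frac12]$,
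\begin{equation}\label{rec}
g(x)+xg(1/x)=\log(\kappa/x)+O(x).
\end{equation}
Consequently, for $(a,q)=1$,
\begin{align}
g(a/q)&=\log(Q/a)+O(aL/q)&&(1\leq a\leq q/2),\label{near}\\
|g(a/q)|&\leq\tfrac12L+O(1)&&(\sqrt q\leq a\leq q/2).\label{far}
\end{align}
\end{lemma}

\begin{proof}
We have $dB(t)=-2\,dt+2\sum_n\delta_n$. The product rule holds for $d(B(t)B(xt))$, because $B$ takes the mean of its one-sided limits at each jump. Computing $\int_{[1,\infty)}t^{-1}d(B(t)B(xt))$ once by the product rule and once by parts gives
\[
2g(x)+2xg(1/x)=B(x)+\int_1^\infty\frac{B(t)B(xt)}{t^2}\,dt+2\int_x^\infty\frac{B(t)}t\,dt+2x\int_1^\infty\frac{B(t)}t\,dt.
\]
Splitting at $t=1/x$, we see that the first integral is $\int_1^\infty B(t)t^{-2}dt+O(x)=2\gamma-1+O(x)$. By Stirling's formula the third integral is $2-\log2\pi$, and so the second is $-\log(2\pi x)+O(x)$. This proves~\eqref{rec}.

In particular $|g(a/q)|\leq\log(q/a)+C+\frac aq|g(q/a)|$ for $1\leq a\leq q/2$, with $C>0$ absolute. As $g$ is odd and periodic, induction on $q$ gives $|g(a/q)|\leq\log q+2C$ for all fractions. Applying this to $g(q/a)$ gives~\eqref{near}. It also gives $|g(x)|\leq\log(1/x)+xL+O(1)$ for $x=a/q\le\frac12$. The function $\log(1/x)+xL$ is convex, and~\eqref{far} follows.
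\end{proof}

That the high moments of $g$ come from its singularity at $0$ is the idea behind~\eqref{mr}. We need it in the following form.

\begin{lemma}\label{ltail}
For $t\geq0$, each of the sets $\{x\in(0,\frac12):g(x)>t\}$ and $\{x\in(0,\frac12):|g(x)|>t\}$ differs from the interval $(0,\kappa e^{-t})$ by a set of measure $O(e^{-2t})$.
\end{lemma}

\begin{proof}
By \cite[Theorem~2]{Bet} we have $H_k\ll A^kk!$ for even $k$. Hence, for some $0<\sigma\leq1$,
\begin{equation}\label{boot}
\meas\{x\in[0,1]:|g(x)|\geq v\}\ll e^{-\sigma v}\qquad(v\in\R).
\end{equation}
We may assume that $t$ is large. Suppose that $x=1/u$ lies in one of the two symmetric differences. Then
\[
|g(x)-\log(\kappa u)|\geq|t-\log(\kappa u)|-O(1/u),
\]
where the last term is needed only if $2<u<1/\kappa$. Put $n=\lfloor u\rfloor\geq2$ and $n_0=e^t/\kappa$. Outside a null set, \eqref{rec} gives $|g(u)|\geq n|\log(n_0/n)|-O(1)$. By~\eqref{boot}, the measure in question is therefore
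\[
\ll\sum_{n\geq2}n^{-2}\exp\big(-\sigma n|\log(n_0/n)|\big).
\]
For $2\leq n\leq n_0/e$ the function $n\log(n_0/n)$ is increasing, and so is at least $2t$. For $n>n_0/e$ we have $n|\log(n_0/n)|\gg|n-n_0|$. Hence the sum is $O_\sigma(e^{-2\sigma t})$. It follows that~\eqref{boot} holds with $\min(2\sigma,1)$ in place of $\sigma$. After finitely many steps we reach $\sigma=1$, and the argument then gives the lemma.
\end{proof}

Let $f\in C^1(\R)$ be even, with $f(0)=0$ and $f'$ of polynomial growth. Lemma~\ref{ltail} gives
\begin{equation}\label{int}
\int_0^1f(g(x))\,dx=2\kappa\int_0^\infty f(u)e^{-u}\,du+O\Big(\int_0^\infty|f'(u)|e^{-2u}\,du\Big).
\end{equation}
In particular, for $k\ge2$,
\begin{equation}\label{Hk}
\pi^kH_k=2\kappa\Gamma(k+1)\big(1+O(2^{-k})\big),\qquad\pi^kH_k\asymp\Gamma(k+1).
\end{equation}
Let $\cE(x):=-\sum_{r\mid q}\mu(r)\{x/r\}$, so that $x\varphi(q)/q+\cE(x)$ is the number of positive $a\leq x$ coprime to $q$. For the same $f$ we have
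\begin{equation}\label{sieve}
\sumstar_{a\leq Q}f\Big(\log\frac Qa\Big)-\kappa\varphi(q)\int_0^\infty f(u)e^{-u}\,du=\int_0^\infty f'(u)\cE(Qe^{-u})\,du.
\end{equation}
Since $|\cE(x)|\leq2^{\omega(q)}\min(1,x)$ and $u^{k-1}\leq L^{k-1}e^{(k-1)(u-L)/L}$, it follows that
\begin{equation}\label{Sk}
S_k(q)\ll2^{\omega(q)}L^{k+1}\qquad(2\leq k\leq L).
\end{equation}

The next two lemmas concern the large values of $d$. The first rests on Ramanujan's superior highly composite numbers~\cite{Ram}; compare the method of benefits in~\cite{Nic}. For $y\geq2$ and $\theta=\log2/\log y$, the function $d(n)n^{-\theta}$ attains its maximum at
\[
N_y:=\prod_{p\leq y}p^{\lfloor1/(p^\theta-1)\rfloor},
\]
as one checks prime by prime. Every $p\leq y$ divides $N_y$. Moreover $p^2\mid N_y$ only if $p\leq y^{0.6}$, and each factor of the product is at most $e^{1/\theta}$. Hence $\log N_y\sim y$.

\begin{lemma}\label{lram}
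For large $q$ there is $y\sim L$ such that, with $\theta=\log2/\log y$,
\begin{equation}\label{ram}
d(n)\leq2\Delta(q)(n/q)^\theta\qquad(n\geq1).
\end{equation}
If at most two thirds of the primes $p\leq y/2$ divide $n$, then
\begin{equation}\label{poor}
d(n)\leq\Delta(q)(n/q)^\theta\exp(-L^{3/4}).
\end{equation}
\end{lemma}

\begin{proof}
Take the least $y$ with $N_y\geq q$, so that $y\sim L$. By continuity, the left limit $N_{y-}<q$ also maximises $d(n)n^{-\theta}$. So does every multiple of $N_{y-}$ dividing $N_y$. Hence there is a maximiser $N\in[q/y,q]$, and
\[
\max_nd(n)n^{-\theta}=d(N)N^{-\theta}\leq2\Delta(q)q^{-\theta}.
\]
This is~\eqref{ram}. Now apply~\eqref{ram} to $n$ multiplied by all the primes $p\leq y/2$ not dividing it. Each such prime improves the bound for $d(n)$ by a factor $p^\theta/2\leq2^{-\theta}$. As $\theta\,\pi(y/2)\gg L/\log^2L$, we obtain~\eqref{poor}.
\end{proof}

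We keep this meaning of $y$ and $\theta$ from now on. By~\eqref{ram}, for any $0<\xi<1$,
\begin{equation}\label{star}
\Delta^*(q)\leq2\Delta(q)\prod_{p\mid q}(1+p^{-\theta})\leq2\Delta(q)\,2^{y^{1-\xi}}(1+2^{\xi-1})^{\omega(q)}.
\end{equation}
Since $\omega(q)\leq(1+o(1))\Lambda$, this proves~\eqref{three}. In the other direction, at least half of the squarefree divisors of $q$ are at most $\sqrt q$, so
\begin{equation}\label{low}
\Delta^*(q)\geq2^{\omega(q)-1}\Delta(\sqrt q)\gg2^{\omega(q)}\exp(L^{3/4}).
\end{equation}

\begin{lemma}\label{lines}
For $0<\eps<1$ there is $0<\eta<1$ with the following property. If $q$ is large in terms of $\eps$ and $1\leq R\leq e^{\eta\Lambda}$, then the pairs $(h,m)\in\cP(R,R)$ with $d(hq+m)>\Delta(q)R^{-3}$ lie on at most $R^\eps$ lines through the origin.
\end{lemma}

\begin{proof}
Any common divisor of $hq+m$ and $h'q+m'$ divides $h'm-hm'$. So if these two numbers have a common divisor exceeding $2R^2$, then $(h,m)$ and $(h',m')$ lie on the same line. Let $n=hq+m\leq2qR$ come from a pair as in the statement.

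Suppose first that $R\leq e^{\sqrt L}$. By~\eqref{poor}, more than two thirds of the primes $p\leq y/2$ divide $n$. Two such $n$ then share at least $\pi(y/2)/3$ prime factors, whose product exceeds $2R^2$. Hence there is at most one line.

Now let $R>e^{\sqrt L}$. Put $\xi=\eps/12$, $\eta=\xi/20$ and $z=L^{1+\xi}$. Let $w$ be the number of distinct primes in $(\sqrt L,z]$ dividing $n$. Their exponents in $n$ have sum at most $3\Lambda$. Treating separately the primes below, in and above this interval, we find
\[
2^{(1+o(1))\Lambda}e^{-3\eta\Lambda}\leq d(n)\leq(2L)^{\sqrt L}\,(1+3\Lambda/w)^w\,2^{(1+o(1))\Lambda/(1+\xi)},
\]
where the middle factor is $1$ if $w=0$. Thus $(1+3\Lambda/w)^w\geq e^{\xi\Lambda/10}$, and so $w\geq c\Lambda$ with $c=c(\eps)>0$.

Let $j=\lceil5\log R/\log L\rceil$, so that $j=o(\Lambda)$ and $j\leq6\log R/\log L$. Any product of $j$ distinct primes from $(\sqrt L,z]$ exceeds $2R^2$, so the numbers $n$ that it divides all come from one line. There are at most $z^j/j!$ such products, and each $n$ is divisible by at least $(c\Lambda/2)^j/j!$ of them. The number of lines is therefore at most
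\[
\Big(\frac{2z}{c\Lambda}\Big)^j\leq L^{2\xi j}\leq R^\eps.\qedhere
\]
\end{proof}

We can now estimate the sum in Proposition~\ref{p1}. For $V\geq1$ let
\[
\cT_q(f;V):=\frac2\pi\sum_{1\leq h,|m|<\min(V,q)}\frac{s_f(m)}hd(hq+m).
\]
This vanishes for $V=1$. Other values of $V$ are needed only for Theorem~\ref{t2}.

\begin{lemma}\label{main}
For $0<\eps<\frac1{10}$ there is $0<\delta<1$ with the following property. Let $q,V\geq1$ and $t\geq0$. Let $f$ be as in Proposition~\ref{p1}, with $f'=0$ on $(-t,t)$. Then
\[
\cD_q(f)-\cT_q(f;V)\ll_\eps\Delta(q)e^{-(1-9\eps)t}V^{-\eps}+\Delta(q)^{1-\delta}\,\mathbf 1_{t\leq70\log\Delta(q)}+e^{\sqrt{\log q}}.
\]
\end{lemma}

\begin{proof}
We may assume that $q$ is large, and we write $\Delta=\Delta(q)$. By Proposition~\ref{p1}, it suffices to bound the left side of~\eqref{cs}, with $s=s_f$, summed over the boxes with $V\leq R\leq2q$. Lemma~\ref{ltail} and~\eqref{decay} give
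\[
s_f(m)\ll\min(e^{-t},|m|^{-1/3})\leq e^{-(1-9\eps)t}|m|^{-3\eps}.
\]
Let $\eta$ be as in Lemma~\ref{lines}.

Consider a box with $R\leq e^{\eta\Lambda}$. The pairs with $d(hq+m)\leq\Delta R^{-3}$ contribute $O(\Delta e^{-t}R^{-2})$. A line through the origin contains at most $\min(H,M)$ pairs of the box, so there are at most $R^\eps\min(H,M)$ other pairs. For these, $d(hq+m)\ll\Delta R^{\eps/2}$ by~\eqref{ram}. They contribute
\[
\ll\Delta e^{-(1-9\eps)t}R^{3\eps/2}\,\frac{\min(H,M)}HM^{-3\eps}\leq\Delta e^{-(1-9\eps)t}R^{-3\eps/2}.
\]
Summing over the boxes with $R\geq V$ gives the first term of the bound.

For the other boxes we use Lemma~\ref{lan} with $j=\lfloor\frac13\log L\rfloor$. Here $J\leq5\log(2q)/\log R$ and $2^j\leq L^{0.24}$, so
\[
\frac1{HM}\sum_{(h,m)\in\cP(H,M)}d(hq+m)^\nu\leq\exp(L^{1/4})\qquad\Big(0\leq\nu\leq\frac{\log R}{20\Lambda}\Big).
\]
If $R\geq e^{40\Lambda}$ we take $\nu=2$. By~\eqref{cs} and~\eqref{decay}, these boxes contribute $O(e^{\sqrt L})$ in total.

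If $e^{\eta\Lambda}<R<e^{40\Lambda}$, then $d(hq+m)\leq\Delta^{1+o(1)}$ by~\eqref{ram}. Taking $\nu=\eta/20$, we get $\cA(H,M)\leq\Delta^{1-\eta/40+o(1)}$. These boxes therefore contribute $O(\Delta^{1-\delta})$ with $\delta=\eta/50$. Finally, if $t>70\log\Delta$ then $t>45\Lambda$. In that case each of these boxes trivially contributes $\ll Me^{-t}\Delta^{1+o(1)}\ll e^{-\Lambda}$, and together they contribute $O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
By M\"obius inversion,
\begin{equation}\label{mob}
\cD^*_q(f):=\sumstar_{a\leq q}f(g(a/q))-\varphi(q)\int_0^1f(g(x))\,dx=\sum_{r\mid q}\mu(r)\cD_{q/r}(f).
\end{equation}
Lemma~\ref{main} with $t=0$ and $V=1$ gives $\cD^*_q(f)\ll(\|f'\|_\infty+\|f''\|_\infty)\Delta^*(q)$. It remains to rescale $f$ and use~\eqref{cg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume that $\eps$ is small and that $q$ is large in terms of $\eps$. Put $E_k(q):=\cD_q^*(|\cdot|^k)$. By~\eqref{cg},
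\begin{equation}\label{ME}
M_k(q)=H_kq^k+\frac{(q/\pi)^k}{\varphi(q)}E_k(q).
\end{equation}
By~\eqref{far} there is an integer $T=\frac12L+O(1)$, with $T\geq\frac12L$, such that $|g(a/q)|\leq T$ whenever $\sqrt q\leq a\leq q/2$ and $(a,q)=1$. Fix a smooth even function $\phi\geq0$, supported in $[-1,1]$, with $\sum_{j\in\Z}\phi(u-j)=1$. Let
\[
f^\flat(u):=\sum_{|j|\leq T}|u|^k\phi(u-j),\qquad f^\sharp(u):=|u|^k-f^\flat(u).
\]
Then $f^\sharp$ vanishes for $|u|\leq T$, and $f^\flat$ vanishes for $|u|\geq T+1$.

We first treat $f^\sharp$. Since $k\leq L$, for $u\geq T$ we have
\[
(f^\sharp)'(u)\ll u^k\leq(L/2)^ke^{2u}/q.
\]
Only $a<\sqrt q$ and $a>q-\sqrt q$ contribute to the sum in $\cD^*_q(f^\sharp)$. By~\eqref{near} and the mean value theorem,
\[
\sumstar_{a\leq q}f^\sharp(g(a/q))-2\sumstar_{a\leq Q}f^\sharp\Big(\log\frac Qa\Big)\ll(L/2)^k\sum_{a<\sqrt q}\frac{aL}q\cdot\frac q{a^2}\ll L^2(L/2)^k.
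\]
The error term in~\eqref{int} for $f^\sharp$ is $O(L^2(L/2)^k/q)$, the range $u>L^2$ being negligible. Also, the right side of~\eqref{sieve} for $f^\flat$ is $\ll2^{\omega(q)}(T+1)^k\ll2^{\omega(q)}(L/2)^k$. As $S_k(q)$ is the left side of~\eqref{sieve} for $f^\flat+f^\sharp$, we conclude that
\begin{equation}\label{sharp}
\cD_q^*(f^\sharp)=2S_k(q)+O\big((L^2+2^{\omega(q)})(L/2)^k\big).
\end{equation}

Now we treat $f^\flat$. Its $j$-th summand vanishes for $|u|\le|j|-1$, and has first and second derivatives $O(k^2(|j|+1)^k)$. Let $\ell\mid q$, and put $\lambda=\log\Delta(\ell)$ and $U=70\lambda+2$. Applying Lemma~\ref{main} to each summand, with $t=\max(|j|-1,0)$, we obtain
\begin{equation}\label{flat}
\cD_\ell(f^\flat)-\cT_\ell(f^\flat;V)\ll_\eps k^2\Big(\frac{\Gamma(k+1)\Delta(\ell)}{(1-9\eps)^kV^{\eps}}+U^{k+1}\Delta(\ell)^{1-\delta}+(L/2)^ke^{2\sqrt L}\Big).
\end{equation}
To bound the middle term, let $c>0$ be small in terms of $\delta$. If $k\leq c\lambda$, then
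\[
U^{k+1}\leq U\,\Gamma(k+1)(eU/k)^k\leq U\,\Gamma(k+1)(71e/c)^{c\lambda}\ll_\eps\Gamma(k+1)\Delta(\ell)^\delta.
\]
If $k>c\lambda$, then, because $U=o(L)$,
\[
U^{k+1}\Delta(\ell)\ll_\eps k(e^{1/c}U)^k\leq k(L/2)^k.
\]
We take $V=1$ in~\eqref{flat} and combine it with~\eqref{mob} and~\eqref{sharp}. This gives
\[
E_k(q)-2S_k(q)\ll_\eps k^3\Big((1-9\eps)^{-k}\Gamma(k+1)\Delta^*(q)+2^{\omega(q)}(L/2)^ke^{2\sqrt L}\Big).
\]
If $k\geq L^{2/3}$, then $e^{2\sqrt L}\leq(1+\eps)^k$. If $k<L^{2/3}$, the second term in the bracket is $O(\Delta^*(q))$ by~\eqref{low}. The bound for $\mathcal R_k(q)$ follows on adjusting $\eps$. Finally, \eqref{fixed} follows from it by~\eqref{Sk} and~\eqref{low}.
\end{proof}

\begin{remark}
Let $q$ be prime and $k=\sigma\log q$, with $0<\sigma<1$ fixed. Then~\eqref{sieve} and dominated convergence give
\[
\frac{S_k(q)}{(\log Q)^k}\longrightarrow-\sigma\int_0^\infty\{x\}x^{-\sigma-1}\,dx=\zeta(\sigma)<0.
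\]
So in this range $2S_k(q)$ dominates $\mathcal R_k(q)$.
\end{remark}

\section{Proof of Theorem~\ref{t2}}

In this section $k$ is fixed, and implied constants may depend on it. We use~\eqref{flat} with $\eps=\frac1{20}$. By H\"older's inequality and~\eqref{low}, the middle terms contribute to~\eqref{mob} an amount
\[
\ll\sum_{r\mid q}\mu^2(r)\Delta(q/r)^{1-\delta/2}\leq\Delta^*(q)^{1-\delta/2}\,2^{\delta\omega(q)/2}=o(\Delta^*(q)).
\]
Together with~\eqref{sharp}, \eqref{Sk} and~\eqref{low}, this shows that for fixed $V$ and $q\to\infty$,
\begin{equation}\label{trunc}
E_k(q)=\sum_{r\mid q}\mu(r)\cT_{q/r}(f^\flat;V)+O\big((V^{-1/20}+o(1))\Delta^*(q)\big).
\end{equation}
The implied constant here does not depend on $V$.

Put
\[
s(m):=k\int_0^1|g|^{k-2}g\,\sin(2\pi mx)\,dx,\qquad\beta(m):=k\int_0^1|g|^{k-2}g\,B(mx)\,dx=\frac2\pi\sum_{h\geq1}\frac{s(hm)}h.
\]
By dominated convergence, $s_{f^\flat}(m)\to s(m)$ as $q\to\infty$. Since $\sum_{m\geq1}\beta(m)/m=k\pi^kH_k>0$, there is a least $m_0\geq1$ with $\beta(m_0)\neq0$. Fix $\sigma\in\{1,-1\}$. We look for $q$ such that $q+\sigma m_0$ has nearly as many divisors as possible, while $q$ has few small prime factors.

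\begin{lemma}\label{constr}
For every large $Y$ there is a multiple $N$ of $N_Y$ such that $q=N-\sigma m_0$ satisfies, as $Y\to\infty$,
\[
\log q\sim Y,\qquad d(N)\sim\Delta(q),\qquad\sum_{r\mid q}\mu^2(r)r^{-\theta/2}\ll_{m_0}1.
\]
\end{lemma}

\begin{proof}
Let $\vartheta=\log2/\log Y$ and $K=\lfloor\log^2Y\rfloor$. The interval $(Y,Y+Y/\log^2Y]$ contains $P\sim Y/\log^3Y$ primes. Choose $p_1,\dots,p_{4K}$ among them, independently and uniformly at random, and put $N=N_Yp_1\cdots p_{4K}$. Then $\log q\sim Y$, and hence $\theta\sim\vartheta$.

With probability $1-o(1)$ the $p_i$ are distinct. In that case
\[
\Delta(q)\leq d(N_Y)(q/N_Y)^\vartheta=d(N)(q/N)^\vartheta\prod_i(p_i/Y)^\vartheta\sim d(N).
\]
The exponent of any fixed prime in $N_Y$ tends to infinity, so also $\Delta(q)\geq d(N/2)\sim d(N)$.

For an integer $2\leq u\leq K$, let $t_1=p_1\cdots p_{2u}$ and $t_2=p_{2u+1}\cdots p_{4u}$. Let $p>Y$ be prime, and condition on the remaining $p_i$. Then $p\mid q$ is either impossible or forces $t_1t_2$ into a fixed non-zero class modulo $p$. As $t_1$ and $t_2$ are independent and identically distributed, Cauchy's inequality gives
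\[
\mathbb P(p\mid q)\leq\mathbb P(t_1\equiv t_2\bmod p).
\]
We have $\mathbb P(t_1=t_2)\leq(2u/P)^{2u}\leq Y^{-u}$. If $t_1\neq t_2$, then $t_1-t_2$ has at most $3u$ prime factors exceeding $Y$. So the expected number of prime factors of $q$ in $(Y,Y^u]$ is at most $1+3u$.

A prime $p\leq Y$ dividing $q$ must divide $m_0$, and $\omega(q)\leq Y$. Hence
\[
\mathbb E\sum_{p\mid q}p^{-\vartheta/3}\leq\omega(m_0)+\sum_{u=2}^K(1+3u)2^{-(u-1)/3}+2^{-K/3}Y\ll_{m_0}1.
\]
By Markov's inequality, some choice of distinct $p_i$ has $\sum_{p\mid q}p^{-\vartheta/3}\ll_{m_0}1$. Since $\theta/2\geq\vartheta/3$, the lemma follows.
\end{proof}

Let $q$ run through the integers given by Lemma~\ref{constr}. By~\eqref{star} we have $\Delta^*(q)\ll_{m_0}\Delta(q)$. Fix $V$. The terms of the sum in~\eqref{trunc} are bounded multiples of $d(n)$, where
\[
n=hq/r+m,\qquad rn=hN+(rm-\sigma hm_0),\qquad1\leq h,|m|<V.
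\]
By~\eqref{ram} we have $d(n)\ll_V\Delta(q)r^{-\theta}$. As $\theta\sqrt L\to\infty$, Lemma~\ref{constr} shows that the terms with $r>e^{\sqrt L}$ contribute $o(\Delta(q))$.

Suppose next that $r\leq e^{\sqrt L}$ and $rm\neq\sigma hm_0$. Every prime $p\leq y/2$ divides $N$. If such a prime divides $n$, it therefore divides $rm-\sigma hm_0$, and this happens for only $O_V(\sqrt L)$ primes. Hence~\eqref{poor} applies, and these terms also contribute $o(\Delta(q))$.

Finally, suppose that $rm=\sigma hm_0$. Then $r$ is squarefree, divides $q$ and is less than $Y$, so $r\mid m_0$. Conversely, every divisor of $m_0$ divides $q$. For these terms $n=hN/r$, and so $d(n)\sim d(N)\sim\Delta(q)$. Since $s$ is odd, \eqref{trunc} becomes
\[
\frac{E_k(q)}{\Delta(q)}=\frac{2\sigma}\pi\sum_{r\mid m_0}\mu(r)\sum_{h<Vr/m_0}\frac{s(hm_0/r)}h+O(V^{-1/20})+o(1).
\]
The sequence of $q$ does not depend on $V$. Letting $V\to\infty$ and using the minimality of $m_0$, we get
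\[
\frac{E_k(q)}{\Delta(q)}\longrightarrow\sigma\sum_{r\mid m_0}\mu(r)\beta(m_0/r)=\sigma\beta(m_0).
\]
By~\eqref{ME}, this gives the asymptotic formula of Theorem~\ref{t2} with $b_k=|\beta(m_0)|/(\pi^kH_k)$.

For $k=2$, Parseval's identity gives $\beta(1)=\pi^2/9$ and $\pi^2H_2=5\pi^2/36$, so $b_2=\frac45$. In general, by Lemma~\ref{ltail}, the integral of $\operatorname{sgn}(g(x))(1-2x)$ over $\{x\in(0,\frac12):|g(x)|>t\}$ is $\kappa e^{-t}+O(e^{-2t})$. Thus, with absolute implied constants,
\[
\beta(1)=2k(k-1)\int_0^\infty t^{k-2}\big(\kappa e^{-t}+O(e^{-2t})\big)\,dt=2\kappa\Gamma(k+1)\big(1+O(2^{-k})\big).
\]
So for large $k$ we have $m_0=1$, and $b_k=1+O(2^{-k})$ by~\eqref{Hk}. This completes the proof.

\section{Proof of Theorem~\ref{t3} and Corollary~\ref{c1}}

\begin{lemma}\label{gauss}
As $q\to\infty$, we have $W_k(q)=\Phi((L-k)/\sqrt k)+o(1)$ uniformly for $k\geq2$.
\end{lemma}

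\begin{proof}
Put $\rho(x)=1+q\cE(x)/(\varphi(q)x)$. As in~\eqref{sieve},
\[
W_k(q)=\int_0^{\log Q}\rho(Qe^{-u})\,\frac{u^{k-1}e^{-u}}{\Gamma(k)}\,du.
\]
We have $0\leq\rho\leq q/\varphi(q)\ll\log L$. Moreover
\[
|\cE(x)|\leq x^{0.9}\prod_{p\mid q}(1+p^{-0.9})\leq x^{0.9}\exp(O(L^{0.1})),
\]
so $\rho(x)=1+o(1)$ for $x\geq\exp(L^{1/4})$. By Stirling's formula, $u^{k-1}e^{-u}/\Gamma(k)\ll u^{-1/2}$ uniformly in $k\geq2$. Hence the part of the integral with $u>\log Q-L^{1/4}$ is $o(1)$, and we may replace $\rho$ by $1$ throughout with an error $o(1)$. If $k\to\infty$, the claim now follows from the central limit theorem for the Gamma distribution. If $k$ stays bounded, both sides tend to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
First let $2\leq k\leq L$. By~\eqref{Hk},
\[
\varphi(q)\pi^kH_k\big(W_k(q)-1\big)=2S_k(q)\big(1+O(2^{-k})\big).
\]
The inequality $x^k\leq\Gamma(k+1)e^x$ gives $(L/2)^k\leq\Gamma(k+1)\sqrt q$. By Theorem~\ref{t1} and~\eqref{Sk}, both $\mathcal R_k(q)$ and $2^{-k}S_k(q)$ are therefore $O_\eps(\Gamma(k+1)q^{1/2+\eps})$. Since $W_k(q)\gg1$ by Lemma~\ref{gauss}, the result follows in this range.

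Next let $L\leq k\leq L^2$. Put $Z=\sum^*_{a\leq Q}(\log(Q/a))^k$, and define $T$, $f^\flat$ and $f^\sharp$ as before. Since $Z\geq(\log Q)^k$ and $\log2>\frac23$, we have $(T+1)^k\leq q^{-2/3}Z$. The proof of Corollary~\ref{c2} gives $\cD^*_q(f^\flat)\ll_\eps q^\eps(T+1)^k$. Now $(k-1)/(T+1)\geq2-O(1/L)$, so for $0\leq u\leq T+1$,
\[
(f^\flat)'(u)\ll ku^{k-1}\ll k(T+1)^{k-1}e^{2u}/q.
\]
Using~\eqref{int} and~\eqref{sieve}, we deduce that
\[
\sumstar_{a\leq q}f^\flat(g(a/q))=2\sumstar_{a\leq Q}f^\flat\Big(\log\frac Qa\Big)+O_\eps(q^{-2/3+\eps}Z).
\]
For $a<\sqrt q$, \eqref{near} and the mean value theorem give
\[
f^\sharp(g(a/q))-f^\sharp\Big(\log\frac Qa\Big)\ll kLq^{-1/2}\Big(\log\frac Qa\Big)^k.
\]
Altogether $\sum^*_{a\leq q}|g(a/q)|^k=2Z(1+O(L^3q^{-1/2}))$. On the other hand, \eqref{Hk} gives $\varphi(q)\pi^kH_kW_k(q)=2Z(1+O(2^{-k}))$. This proves the result in this range.

Finally let $k\geq L^2$. By~\eqref{near} we have $g(1/q)=\log Q+o(1)\leq L$, and
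\[
0<g(a/q)\leq g(1/q)-0.9\log a\qquad(2\leq a<\sqrt q).
\]
By~\eqref{far} we have $|g(a/q)|\leq0.6\,g(1/q)$ for $\sqrt q\leq a\leq q/2$. Hence
\[
\sumstar_{2\leq a\leq q/2}\Big|\frac{g(a/q)}{g(1/q)}\Big|^k\leq\sum_{a\geq2}a^{-0.9L}+q\,(0.6)^{L^2}\ll q^{-1/2}.
\]
The terms $a=1$ and $a=q-1$ give the main term, by~\eqref{cg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
For $k\leq L^2$, combine Theorem~\ref{t3} with Lemma~\ref{gauss}. For $k\geq L^2$, Theorem~\ref{t3} and~\eqref{Hk} give $M_k(q)/(H_kq^k)\ll L^k/\Gamma(k+1)=o(1)$, while $\Phi((L-k)/\sqrt k)=o(1)$ too. The last assertion holds because $(L-k)/\sqrt k\to+\infty$ if and only if $(L-k)/\sqrt L\to+\infty$.
\end{proof}

\end{document}
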